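# Ordered Level Planarity is XNLP-complete, even on a path: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blažej, Klemz, Klesen, Sieper, Wolff and Zink proved that Ordered Level Planarity, parameterized by the number of levels, is XNLP-complete, even for connected graphs, and has a constructive XP algorithm. We give a short proof of this theorem. One lemma replaces drawings by linear orders of the edges, and the algorithm follows directly. For hardness, we turn $k$ strings into $k+2$ zigzag paths that can be drawn without crossings exactly when the strings have a long common subsequence. The zigzags can be joined end to end, so hardness holds even when the graph is a single path.

## 1. Introduction

An *ordered level graph* is a simple graph $G=(V,E)$ with a level $\gamma(v)\in\mathbb Z$ for each vertex and a linear order $\prec$ on each level. Adjacent vertices lie on different levels. A *drawing* places each vertex $v$ on the line $y=\gamma(v)$, with each level arranged from left to right according to $\prec$. It represents the edges by strictly $y$-monotone curves without crossings. **Ordered Level Planarity** (OLP) asks whether a drawing exists.

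The parameter is the *height* $h$, the number of nonempty levels. We allow empty levels, since they can be removed by renumbering in logarithmic space.

XNLP is the class of parameterized problems solvable nondeterministically in time $f(k)n^{O(1)}$ and space $f(k)\log n$. Here $k$ is the parameter, $n$ is the input size, and $f$ is computable. Hardness refers to parameterized logspace reductions. An XNLP-complete problem lies in XP and is W[$t$]-hard for every $t$ [3].

### Previous results

Klemz and Rote [8] introduced OLP and proved it NP-complete, even for disjoint unions of paths with at most two vertices per level. The best known result for the parameter $h$ is the main theorem of Blažej et al. [1, Theorem 1]:

> OLP parameterized by the height is XNLP-complete. Hardness holds even for connected graphs, and there is a constructive XP algorithm.

Their algorithm takes time $2^{\binom h2}\prod_j(2\lambda_j+1)\cdot n^{O(1)}$, where $\lambda_j$ is the number of vertices on level $j$. I know of no other proof of this theorem. The separate results of [1] on Constrained Level Planarity are not treated here.

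### What is new

We prove the following slightly stronger statement.

**Theorem.**

1. OLP can be decided nondeterministically in polynomial time and $O(h^2+h\log n)$ space. A drawing, if one exists, can be found deterministically in time $2^{\binom h2}\prod_j(\lambda_j+1)\cdot n^{O(1)}$.
2. OLP parameterized by the height is XNLP-hard, even when $G$ is a path.

The main contribution is the simpler proof.

- For membership, [1] augments a drawing to a triangulation, peels off triangles to obtain a sweep, and verifies a recurrence for sweeps. We topologically sort the edges.
- For hardness, [1] builds a grid of walls with several kinds of plugs and sockets, which implement shifting and collision mechanisms. It then chains copies of this grid. We use one kind of object, a zigzag path whose levels are given by one formula.
- For connectivity, [1] adds a system of tunnels, which raises the height from $\Theta(k)$ to $\Theta(k^2)$. We add one level.

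The proof uses one external result. In **Longest Common Subsequence** (LCS), we are given strings $w_1,\dots,w_k$ and an integer $L$, and ask whether the strings have a common subsequence of length $L$. The alphabet is part of the input.

**Fact** (Elberfeld, Stockhusen and Tantau [6]; see also [3]). LCS parameterized by $k$ is XNLP-complete.

The reduction in [1] starts from a different standard problem, Chained Multicolored Independent Set. The appendix derives the hardness of LCS from that problem in a few paragraphs, to show that the change of starting point conceals no difficulty. The appendix is not needed for the theorem.

**Credit.** The acyclicity in Lemma 1 is a form of a classical observation of Guibas and Yao [7]. Sweeping with one pointer per level and one bit per pair of levels is an idea from [1]. Interlocking zigzags also underlie the plugs and sockets of Brückner and Rutter [4] and of [1].

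## 2. Drawings are edge orders

An edge $uv$ with $\gamma(u)<\gamma(v)$ *meets* the levels $j$ with $\gamma(u)\le j\le\gamma(v)$. It *passes* those with $\gamma(u)<j<\gamma(v)$. Call a linear order of $E$ *good* if it satisfies two conditions.

- **(A)** If $u\prec v$, then all edges at $u$ come before all edges at $v$.
- **(B)** No edge that passes the level of a vertex $v$ comes between two edges at $v$.

Together these imply:

- **(C)** An edge that meets the level of $v$ and comes between two edges at $v$ is itself an edge at $v$.

**Lemma 1.** An ordered level graph has a drawing if and only if it has a good order. A good order can be turned into a drawing in polynomial time.

*Proof.* Given a drawing, view each edge $e$ as a continuous function $x=e(y)$ on a closed interval. Write $e\lhd f$ if $e(y)<f(y)$ for some $y$. Since edges do not cross, this implies $e\le f$ wherever both are defined. In particular, $\lhd$ has no cycle of length one or two.

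Suppose that $\lhd$ has a cycle, and take a shortest one. Let $f$ be an edge on it whose upper end is lowest, and let $e\lhd f\lhd g$ be its neighbours on the cycle. Choose a witnessing height for each of these two relations, and let $y$ be the larger one. By the choice of $f$, all three edges are defined at $y$. Hence $e(y)\le f(y)\le g(y)$, with at least one strict inequality. So $e\lhd g$, which gives a shorter cycle, a contradiction.

Thus $\lhd$ extends to a linear order, which clearly satisfies (A). An edge passing the level of $v$ does so to the left or to the right of $v$. It therefore precedes all edges at $v$ or follows them all, which gives (B).

Conversely, let $e_1,\dots,e_m$ be a good order. Place each non-isolated vertex $v$ at $(p,\gamma(v))$, where $e_p$ is the first edge at $v$. Draw each edge $e_q$ as a polyline through the points $(q,j)$, for all levels $j$ that it passes.

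Suppose that $p<q$ and that $e_p$ and $e_q$ both meet level $j$. Then either they share an end on that level, or $e_p$ is strictly to the left of $e_q$ there. This is clear if both pass the level. It follows from (B) if exactly one does, and from (A) if neither does. Edges are straight between consecutive levels, so they do not cross. By (A), the vertices appear in the prescribed order. Finally, insert the isolated vertices at free points in their prescribed positions. ∎

## 3. The algorithm

We search for a good order by listing the edges one at a time. At any moment, the *front* of a level is its first vertex that still has an unlisted edge, if there is one. Listing an unlisted edge $e$ is *legal* if

- **(a)** both ends of $e$ are fronts, and
- **(b)** no level passed by $e$ has a front with an edge already listed.

An order satisfies (A) exactly when (a) holds at every step. In that case only fronts can have both listed and unlisted edges, so (B) holds exactly when (b) holds at every step. The good orders are therefore precisely the sequences of $|E|$ legal steps.

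Let the *state* consist of the fronts, together with one bit for each pair of fronts that says whether they are joined by a listed edge. The state determines the set of listed edges. Indeed, fronts only move to the right. So an edge is listed if and only if one of its ends has been left behind by the front of its level, or one of the bits records it. (On a level with no front, all vertices count as left behind.)

A state occupies $O(h^2+h\log n)$ bits. Within this space and in polynomial time, we can test a step for legality and compute the next state. Guessing $|E|$ steps gives the nondeterministic algorithm.

There are at most $2^{\binom h2}\prod_j(\lambda_j+1)$ states. Breadth-first search on them finds a good order if one exists, and Lemma 1 turns it into a drawing. This proves part 1 of the theorem. ∎

## 4. Hardness

Let $w_1,\dots,w_k$ and $L\ge1$ be an LCS instance over the alphabet $\{1,\dots,\sigma\}$. We may assume that $\sigma$ and $L$ are at most the total length of the strings.

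Each string will become a zigzag. The zigzags lie one above another, between a zigzag floor and a zigzag ceiling. Where the ceiling is low, they must all spell the same letter. Where it is high, they can skip letters.

### 4.1 Construction

Encode letters and strings by words over the digits $1,2,3$, with exponents denoting repetition:

$$
\operatorname{code}(a)=1^{a-1}\,2\,1^{\sigma-a},\qquad
\operatorname{enc}(a_1\cdots a_m)=3\operatorname{code}(a_1)\,3\cdots3\operatorname{code}(a_m)\,3 .
$$

If $\operatorname{code}(a)\le\operatorname{code}(b)$ in every position, then $a=b$.

Put $K=k+1$ and $N=L(\sigma+1)+1$, and define

$$
W_0=1^N,\qquad W_i=\operatorname{enc}(w_i)\quad(1\le i\le k),\qquad W_K=3\,(2^\sigma\,3)^L .
$$

Both $W_0$ and $W_K$ have length $N$. We write $W[j]$ for the $j$-th digit of a word $W$.

For $0\le i\le K$, create a path $P_i$ from $s_i$ to $t_i$. Its inner vertices carry, in order, the digits

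$$
0,\ W_i[1],\ 0,\ W_i[2],\ 0,\ \dots,\ 0,\ W_i[\,|W_i|\,],\ 0 .
$$

Inner vertices with digit $0$ are *valleys*, and the other inner vertices are *peaks*. The levels are given by one rule:

> An inner vertex of $P_i$ with digit $d$ lies on level $dK+i$. All $s_i$ and $t_i$ lie on level $4K+1$.

Only two levels contain vertices of different paths.

- Level $4K+1$ is ordered $s_0\prec s_1\prec\dots\prec s_K\prec t_K\prec\dots\prec t_1\prec t_0$.
- Level $K$ contains the peaks $b_1,\dots,b_N$ of the floor $P_0$ and the valleys $c_0,\dots,c_N$ of the ceiling $P_K$, each numbered along its path. It is ordered $c_0\prec b_1\prec c_1\prec\dots\prec b_N\prec c_N$.

Every other nonempty level is ordered along its path, from $s_i$ to $t_i$. Call the resulting ordered level graph $G$.

For digits $d,d'$ we have

$$
dK+i<d'K+(i+1)\iff d\le d'. \tag{1}
$$

### 4.2 Correctness

**Lemma 2.** If $G$ has a good order, then $w_1,\dots,w_k$ have a common subsequence of length $L$.

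*Proof.* **Step 1: the edges of each $P_i$ occur in path order.** Every edge of $P_i$ has exactly one valley as an end, and the valleys lie on one level in path order. By (A), it suffices to consider a valley $v$ with predecessor $p$ and successor $q$, and to show that $pv$ comes before $vq$.

Suppose not. Assume $\gamma(q)\le\gamma(p)$; the other case is symmetric. Since $W_i$ is nonempty, $p$ and $q$ are not both ends of $P_i$, so $q$ is a peak. Let $v'$ be the valley after $q$. Then the edges $vq,\ pv,\ qv'$ occur in this order. But $pv$ meets the level of $q$, contrary to (C).

We can therefore read the good order as a schedule. For each $i$, a token $i$ walks along $P_i$ from $s_i$ to $t_i$, and each edge in the order is one move of one token.

**Step 2: the tokens stay sorted.** By (C), no token moves onto or across the level of another token that stands on an inner vertex. By (A) on level $4K+1$, the tokens depart in the order $0,\dots,K$ and arrive in the order $K,\dots,0$. So token $i$ is on inner vertices throughout the walk of token $i+1$. Token $i+1$ begins its walk above token $i$, and hence stays strictly above it during that walk.

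Whenever token $K$ is on an inner vertex, so are all the others. By (1), their current digits then satisfy

$$
d_0\le d_1\le\dots\le d_K. \tag{2}
$$

**Step 3: reading off the subsequence.** For $1\le j\le N$, choose a moment $\tau_j$ at which token $0$ stands on $b_j$. By (A) on level $K$, token $K$ has then left $c_{j-1}$ but has not reached $c_j$. It thus stands on its $j$-th peak, and at time $\tau_j$ we have

$$
1\le d_1\le\dots\le d_k\le W_K[j]. \tag{3}
$$

Between $\tau_j$ and $\tau_{j+1}$, token $K$ visits the valley $c_j$. By (2), all tokens are then in valleys. So each token stands on $N$ distinct peaks at the times $\tau_1,\dots,\tau_N$.

Consider one of the $L$ blocks $2^\sigma$ of $W_K$, and the $\sigma$ corresponding moments $\tau_j$. From the first of these moments to the last we have $d_K\le2$. By (2), no token visits a digit $3$ in this period.

For $1\le i\le k$, the $\sigma$ peaks occupied by token $i$ at these moments therefore lie in a single block $\operatorname{code}(a_i)$ of $W_i$. That block has exactly $\sigma$ digits, so these peaks are all of its peaks, in order. By (3),

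$$
\operatorname{code}(a_1)\le\dots\le\operatorname{code}(a_k)
$$

in every position. Hence $a_1=\dots=a_k$.

Each block $2^\sigma$ thus selects the same letter in all $k$ strings. Later blocks use later peaks, so they select later positions. This gives a common subsequence of length $L$. ∎

**Lemma 3.** If $w_1,\dots,w_k$ have a common subsequence $z$ of length $L$, then $G$ has a good order.

*Proof.* Let $Z=\operatorname{enc}(z)$, a word of length $N$. We cut every $W_i$ into $N$ nonempty pieces.

For $i\in\{0,K\}$, the pieces are the single digits. For $1\le i\le k$, fix an occurrence of $z$ in $w_i$. Each digit of the $L$ corresponding code blocks is a piece. The other pieces are the $L+1$ stretches before, between and after these blocks, and each of them ends in $3$.

In every piece, the last digit is a largest one. The last digits of the $j$-th pieces of $W_0,W_1,\dots,W_k,W_K$ are

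$$
1\le Z[j]=\dots=Z[j]\le W_K[j]. \tag{4}
$$

We describe the edge order as a schedule. First, tokens $0,\dots,K$ move to their first valleys, in this order. Then, for $j=1,\dots,N$, we perform the following round.

- For $i=K,\dots,0$, token $i$ walks to the last peak of its $j$-th piece.
- Then, for $i=0,\dots,K$, token $i$ moves down to its next valley.

Finally, tokens $K,\dots,0$ move to their ends $t_i$, in this order.

Condition (A) is clear on level $4K+1$ and on the levels used by only one path. It also holds on level $K$: in round $j$, token $K$ leaves $c_{j-1}$, then token $0$ enters and leaves $b_j$, and then token $K$ enters $c_j$.

While token $i$ moves within a round, the tokens with smaller index are in valleys. Those with larger index are on the last peaks of their current pieces. By (4), the digits therefore satisfy (2) throughout the rounds, and by (1) the levels of tokens $0,\dots,K$ are increasing. The levels are also nondecreasing during the initial and final moves. So no move passes the level of another token, which gives (B). ∎

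### 4.3 Making the graph a path

For each $0\le i<K$, add a vertex on level $4K+2$. Join it to $s_i$ and $s_{i+1}$ if $i$ is even, and to $t_i$ and $t_{i+1}$ if $i$ is odd. These pairs of neighbours are disjoint, and each pair is consecutive on level $4K+1$. Order the new vertices as their pairs are ordered.

The resulting graph $G'$ is a single path. Every drawing of $G$ extends to $G'$ by straight segments above level $4K+1$, and every drawing of $G'$ contains one of $G$. By Lemmas 1–3, $G'$ has a drawing if and only if the LCS instance is a yes-instance.

The levels of $G'$ lie in $\{0,\dots,4K+2\}$ and level $2K$ is empty, so the height is at most $4k+6$. The graph has polynomial size. Its edges, its levels and the ranks within each level can be written down using a constant number of counters, so the reduction runs in logarithmic space. Together with the Fact, this proves part 2 of the theorem. ∎

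## Appendix. Starting from the problem used in [1]

In **Chained Multicolored Independent Set**, the vertices of a graph are partitioned into *cells* $V_{q,c}$, for $1\le q\le r$ and $1\le c\le k$. An edge can join $V_{q,c}$ and $V_{q',c'}$ only if $|q-q'|\le1$. We ask for an independent set with exactly one vertex in each cell. This problem is XNLP-complete with parameter $k$ [3].

The following reduction uses pairs of oppositely ordered strings, a device of Bodlaender, Downey, Fellows and Wareham [2].

**Proposition.** Chained Multicolored Independent Set reduces in logarithmic space to LCS with at most $4k+2$ strings.

*Proof.* We may assume that there are at least two cells. A *test* is a pair of distinct cells $V_{q,c},V_{q',c'}$ with $|q-q'|\le1$. Number the tests $1,\dots,L$ by nondecreasing $q+q'$. Let $A_j$ list the non-edges between the two cells of test $j$. These non-edges are the letters.

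The first string is $A_1\cdots A_L$. The second is obtained from it by reversing each $A_j$ in place. Their common subsequences of length $L$ are exactly the words that take one letter from each $A_j$, in order.

Group the cells into at most $2k$ *tracks*, according to $c$ and the parity of $q$. A test involving $V_{q,c}$ has sum $2q-1$, $2q$ or $2q+1$. So, for each track, we can cut $\{1,\dots,L\}$ into consecutive intervals $I(Q)$, one for each cell $Q$ of the track, such that $I(Q)$ contains all tests involving $Q$.

For $v\in Q$, let $B(v)$ be the concatenation of the $A_j$ with $j\in I(Q)$, with all letters that contain a vertex of $Q\setminus\{v\}$ deleted. Each track contributes two strings. Both run through its cells $Q$ in order and concatenate the words $B(v)$ for $v\in Q$. One takes the vertices of each cell in increasing order, and the other in decreasing order. All these strings are computable in logarithmic space.

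Given a solution, the $L$ non-edges that it selects form a common subsequence. Conversely, take a common subsequence of length $L$, and fix a cell $Q$. In the two strings of its track, a letter containing $v\in Q$ occurs only inside $B(v)$. So the vertices of $Q$ that appear along the subsequence are both nondecreasing and nonincreasing, and hence all equal. This selects one vertex in each cell. Every test contributes a non-edge, so the selected vertices are independent. ∎

The case $r=1$ is Multicolored Independent Set, which has no $f(k)n^{o(k)}$-time algorithm under the Exponential Time Hypothesis [5, Chapter 14]. Both reductions above are linear in the parameter. Under that hypothesis, OLP therefore has no $f(h)n^{o(h)}$-time algorithm, even on paths.
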